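\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}{Question}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\fr}{\mathrm{ind_{FR}}}
\newcommand{\eh}{\mathrm{ind_{EH}}}
\newcommand{\cz}{\mathrm{ind_{CZ}}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diff}{\mathrm{d}}

\begin{document}

\title[Besse hypersurfaces of restricted contact type]{On the spectral invariants of Besse hypersurfaces of restricted contact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

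\begin{abstract}
We prove that all Reeb orbits of a restricted contact type hypersurface in $\R^{2n}$ are closed if and only if the $(n-1)$-th power of the shift operator preserves the spectral invariant of some non-zero class in positive $S^1$-equivariant symplectic homology. Nothing is assumed about the shape, the topology, or the action spectrum. We also show that the coincidence of $n$ consecutive Ekeland--Hofer capacities always forces all orbits to close. We prove the converse for rational homology spheres, and for all restricted contact type hypersurfaces in $\R^4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about recognizing periodic Reeb flows from their spectral invariants in the absence of convexity. Throughout, $n\geq2$, $\Sigma\subset(\R^{2n},\omega)$ is a closed connected hypersurface, and $B$ is the compact region that it bounds. We assume that $\Sigma$ has \textbf{restricted contact type}: some primitive $\Lambda$ of $\omega$ induces a contact form $\lambda$ on it. We write $\phi_R^t$ for the Reeb flow, and call the sets $\Sigma_t:=\fix(\phi_R^t)$ its strata. The action spectrum $\sigma=\{t>0\ |\ \Sigma_t\neq\varnothing\}$ is closed and nowhere dense. The hypersurface is \textbf{Besse} if every Reeb orbit is closed. By \cite{Wad}, this means that $\Sigma_\tau=\Sigma$ for some $\tau>0$, called a common period. It is \textbf{Zoll} if one can take $\tau=\min\sigma$.

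Ginzburg, G\"urel and Mazzucchelli \cite[Theorem~1.2]{GGM} proved that a strongly convex $\Sigma$ is Besse exactly when $n$ consecutive spectral invariants of the Clarke functional coincide. For restricted contact type hypersurfaces they obtained one implication, using the Ekeland--Hofer capacities and assuming that $\sigma$ is discrete, and they asked about the other \cite[Theorem~1.5 and Question~1.1]{GGM}. Mazzucchelli and Radeschi \cite{MR} computed all the spectral invariants of a convex Besse sphere, showed that its strata are integral homology spheres, and asked whether these results extend to spheres of restricted contact type. Matijevi\'c \cite{Mat1,Mat2} recast the convex theory in terms of the Gutt--Hutchings capacities \cite{GH}, and extended its Zoll case to non-smooth convex bodies.

The work closest to ours is that of Gutt, Ramos and Tanny \cite{GRT}. They computed the Gutt--Hutchings capacities of star-shaped Besse hypersurfaces, and showed that the strata are $\F_2$-homology spheres. To obtain a characterization of the Besse property, they combine this with \cite[Theorem~1.5]{GGM}, which needs a discrete spectrum, and with the identification of the two sequences of capacities stated in \cite{GR}. According to \cite[Section~1.2]{LZ}, that identification has since been found to fail for the first capacity. We treat the two kinds of invariants separately, and use no comparison between them.

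\subsection{Equivariant symplectic homology}
Let $CH^+$ be the positive $S^1$-equivariant symplectic homology of $B$ over $\Q$, and $CH^{(0+,t)}$ its version with actions below $t$. Both carry the shift operator $D$, which has degree $-2$. The \textbf{spectral invariant} of a class $\alpha\in CH^+$ is
\[
c(\alpha):=\inf\big\{t>0\ \big|\ \alpha\in\mathrm{im}(CH^{(0+,t)}\to CH^+)\big\}.
\]
Our first theorem extends the characterization in \cite[Theorem~1.2]{GGM} to all hypersurfaces of restricted contact type.

\begin{thm}\label{t:main}
A hypersurface $\Sigma\subset\R^{2n}$ of restricted contact type is Besse with common period $\tau>0$ if and only if
$c(\alpha)=c(D^{n-1}\alpha)=\tau$
for some homogeneous class $\alpha\in CH^+$.
\end{thm}

If $\Sigma$ is star-shaped, the condition says that $n$ consecutive Gutt--Hutchings capacities are equal to $\tau$. The ``only if'' part rests on the next statement, which generalizes \cite[Theorems~A and~C]{MR}.

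\begin{thm}\label{t:perfect}
Let $\Sigma\subset\R^{2n}$ be a Besse hypersurface of restricted contact type.
\begin{itemize}
\item[(i)] For every $t>0$ and every field $\F$, we have $\dim H_*(\Sigma_t;\F)\leq\dim H_*(\Sigma;\F)$.
\item[(ii)] For every positive $t\notin\sigma$, the map $CH^{(0+,t)}\to CH^+$ is injective.
\end{itemize}
\end{thm}

\subsection{The Ekeland--Hofer capacities}
We number these capacities as in \cite{GGM}, so that they form a sequence $c_0(\Sigma)\leq c_1(\Sigma)\leq\dotsb$ in $\sigma$. The following theorem removes the discreteness assumption from \cite[Theorem~1.5]{GGM}, and also covers shorter coincidences. We write $\check H^*$ for \v Cech cohomology.

\begin{thm}\label{t:EH}
Let $\Sigma\subset\R^{2n}$ be a hypersurface of restricted contact type. If $c_i(\Sigma)=c_{i+k}(\Sigma)=\tau$, then $\check H^{2l+1}(\Sigma_\tau;\Q)\neq0$ for some $l\geq k$. In particular, if $k=n-1$, then $\Sigma$ is Besse with common period $\tau$.
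\end{thm}

Let $\mu(\gamma)$ be the Conley--Zehnder index of a closed Reeb orbit $\gamma$. We normalize it as in \cite{GGM}, so that the shortest orbits of an ellipsoid have index $n$; see Section~\ref{ss:radial}.

\begin{thm}\label{t:spheres}
For a Besse hypersurface $\Sigma\subset\R^{2n}$ of restricted contact type, the following conditions are equivalent, and they always hold if $n=2$:
\begin{itemize}
\item[(i)] $\Sigma$ is a rational homology sphere,
\item[(ii)] every closed Reeb orbit $\gamma$ has $\mu(\gamma)\geq n$,
\item[(iii)] every non-empty stratum is an integral homology sphere.
\end{itemize}
Assume that they hold. Write $\sigma=\{\tau_1<\tau_2<\dotsb\}$ and $\dim\Sigma_{\tau_j}=2d_j-1$. Then the $\tau_j$-periodic orbits have index $n+2(d_1+\dots+d_{j-1})$, and the sequence $c_0(\Sigma),c_1(\Sigma),\dotsc$ is
\begin{equation}\label{e:sequence}
\underbrace{\tau_1,\dots,\tau_1}_{\times d_1},\underbrace{\tau_2,\dots,\tau_2}_{\times d_2},\underbrace{\tau_3,\dots,\tau_3}_{\times d_3},\dotsc
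\end{equation}
\end{thm}

This answers the question of Mazzucchelli and Radeschi affirmatively. Theorems~\ref{t:EH} and~\ref{t:spheres} together give the following.

\begin{cor}
Let $\Sigma\subset\R^{2n}$ be of restricted contact type. Assume that $\Sigma$ is a rational homology sphere, or that $n=2$. Then $\Sigma$ is Besse with common period $\tau$ if and only if $c_i(\Sigma)=c_{i+n-1}(\Sigma)=\tau$ for some $i\geq0$, and in that case the $\tau$-periodic orbits have index $2i+n$. It is Zoll if and only if $c_0(\Sigma)=c_{n-1}(\Sigma)$.
\end{cor}

We do not settle \cite[Question~1.1]{GGM} for hypersurfaces of other topological types when $n\geq3$. What remains would follow from a positive answer to the next question.

\begin{quest}
Is every Besse hypersurface of restricted contact type in $\R^{2n}$ a rational homology sphere?
\end{quest}

For Zoll hypersurfaces the two questions are equivalent. Indeed, a positive answer to \cite[Question~1.1]{GGM} requires the simple orbits to have index $2i+n\geq n$. Their iterates then have larger index, so condition (ii) of Theorem~\ref{t:spheres} holds.

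\subsection{General perspective}
Theorem~\ref{t:perfect} follows from a sharp bound on the dimension of filtered symplectic homology. The Smith inequality reduces this bound to action levels near the common periods. That reduction is due to \c Cineli, Ginzburg and G\"urel \cite{CGG}. It was applied to Besse flows in \cite{GRT}, whose way of reading off the indices we also follow. In both papers the bound at the special levels comes from dynamical convexity, which is not available for a general $B$. We obtain it from the fibered Dehn twist, whose Floer homology was related to symplectic homology by Uljarevi\'c \cite{Ulj}. The new point is that the twist extends to $\R^{2n}$, where its support can be displaced.

For Theorem~\ref{t:EH}, the difficulty is that the capacities are limits along Hamiltonians that blow up on compact sets, so that the usual $H^{1/2}$ gradient estimates are not uniform. We use metrics approximating the $L^2$ one, for which there is a uniform crossing estimate like those familiar in Floer theory \cite{Hein,GG}.

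\subsection{Organization of the paper}
Section~\ref{s:prelim} fixes the notation and bounds the Fadell--Rabinowitz index near a set of closed orbits. Section~\ref{s:SH} contains the proofs of Theorems~\ref{t:main} and~\ref{t:perfect}, and Section~\ref{s:EH} those of Theorems~\ref{t:EH} and~\ref{t:spheres}.

\section{Closed orbits and the Fadell--Rabinowitz index}\label{s:prelim}

\subsection{Radial Hamiltonians}\label{ss:radial}
Any two primitives of $\omega$ differ by an exact form. We may thus assume that $\Lambda$ is the radial primitive outside a ball $\{\pi|z|^2<a\}$ containing $B$. The Liouville flow of $\Lambda$ is then complete. Let $B_s$ be the image of $B$ at time $\log s$. The open set $\hat B=\bigcup_s B_s\subset\R^{2n}$ is a copy of the completion of $B$, and
\begin{equation}\label{e:ball}
B_s\subset\{\pi|z|^2\leq as\},\qquad\forall s\geq1.
\end{equation}
The function $r(z)=\inf\{s\ |\ z\in B_s\}$ on $\hat B$ is smooth where it is positive. Its Hamiltonian vector field $J\nabla r$ generates a copy of $\phi_R^t$ on each $\partial B_s$.

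We denote by $\cz$ the lower semicontinuous Conley--Zehnder index, computed in the constant frame of $\R^{2n}$. For a closed Reeb orbit $\gamma$, we define $\mu(\gamma)$ as its index $\cz$ as an orbit of $r$. Suppose that $\Sigma$ is Besse with common period $\tau$. Then $\sigma$ is discrete and $\tau$-periodic, the strata are closed contact submanifolds, and $\mu$ is constant on their components. Moreover,
\begin{equation}\label{e:parity}
\mu(\gamma)\equiv n\pmod 2.
\end{equation}
This is proved in \cite[Lemma~3.3]{GGM}, using only that the linearized return map has finite order. The orbits of period $k\tau$ have index $2k\Delta-n$, where $\Delta$ is the Maslov index of the linearized flow over one period $\tau$.

A \textbf{profile of slope} $T$ is a smooth convex function $h:[0,\infty)\to[0,\infty)$ that vanishes near $[0,1]$ and satisfies $h'=T$ on $[3,\infty)$. Set
\[
h^*(t)=\max_{s\in[1,3]}\big(ts-h(s)\big),\qquad t\in[0,T].
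\]
This function is continuous and strictly increasing, and $t\leq h^*(t)\leq st$ whenever $h'(s)=T$. The non-constant 1-periodic orbits of $h(r)$ on $\partial B_s$ correspond to the points of $\Sigma_t$ with $t=h'(s)$, and have action $h^*(t)$.

\subsection{Cohomology of neighborhoods of closed orbits}
Cohomology is taken over $\Q$. For an $S^1$-space $X$, let $e\in H^2_{S^1}(X)$ be the Euler class. The \textbf{Fadell--Rabinowitz index} is $\fr(X)=\sup\{k\ |\ e^k\neq0\}$, with $\fr(\varnothing)=-1$. An equivariant map $X\to X'$ gives $\fr(X)\leq\fr(X')$, and invariant open subsets satisfy $\fr(X\cup X')\leq\fr(X)+\fr(X')+1$.

Let $\KK\subset L^2(S^1,\R^{2n})$ be a non-empty compact set of non-constant loops, invariant under time-shift. We write $\dist(x)$ for the $L^2$ distance from $x$ to $\KK$, and set $\UU_\rho=\{\dist<\rho\}\subset L^2$. The next lemma is a variant of \cite[Lemma~2.1]{GGM}.

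\begin{lem}\label{l:FR}
There is an integer $l\geq0$ such that $\fr(\UU_\rho)=l$ for all small $\rho>0$, and $\check H^{2l+1}(\KK)\neq0$. In particular, $l<n-1$ if $\KK$ is homeomorphic to a proper subset of $\Sigma$.
\end{lem}

\begin{proof}
By compactness, for $\rho$ small and $N$ large, the projection onto the Fourier modes $0<|j|\leq N$ has no zeros on $\UU_\rho$. Hence $\UU_\rho$ maps equivariantly to a finite dimensional sphere with a locally free action, and has finite index. By monotonicity, the index equals a constant $l$ for all $\rho$ in some interval $(0,\rho_0]$.

Since $e^{l+1}=0$ on $\UU_{\rho_0}$, the Gysin sequence gives $\beta\in H^{2l+1}(\UU_{\rho_0})$ with fiber integral $e^l$. By naturality, $\beta$ is non-zero on every smaller $\UU_\rho$. It therefore defines a non-zero element of $\varinjlim H^{2l+1}(\UU_\rho)=\check H^{2l+1}(\KK)$. Finally, a proper compact subset of the connected manifold $\Sigma$ has no \v Cech cohomology in degrees $\geq2n-1$.
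\end{proof}

\section{Equivariant symplectic homology}\label{s:SH}

\subsection{Floer theoretic setting}
Let $I$ be an interval with endpoints outside $\sigma\cup\{0\}$. We denote by $SH^I_*(\F)$ the filtered symplectic homology of $B$ over a field $\F$, and by $CH^I_*$ its $S^1$-equivariant version over $\Q$. All free homotopy classes are included, and the grading is by $\cz$. For an isolated point $t$ of $\sigma\cup\{0\}$, the symbols $t\pm$ stand for $t\pm\epsilon$ with $\epsilon>0$ small. Thus $CH^+=CH^{(0+,\infty)}$. We use the following known facts.

\begin{itemize}
\item[(F1)] (See \cite{Vit,BO1,BO2,GG}.) If $h$ is a profile of slope $T\notin\sigma$, then $SH^{<T}$ is the Floer homology of $h(r)$ on $\hat B$. For $I\subset(0,T)$, the group $CH^I$ is the equivariant Floer homology of $h(r)$ in the window $h^*(I)$. The groups vanish if $I$ misses $\sigma\cup\{0\}$, and adjacent intervals give exact triangles. The operator $D$ is the cap product with $e$. It commutes with these triangles and fits in the Gysin sequence
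\[
\dotsb\to SH^I_*(\Q)\to CH^I_*\xrightarrow{\,D\,}CH^I_{*-2}\to SH^I_{*-1}(\Q)\to\dotsb.
\]
We have $SH_*^{<0+}(\F)\cong H_{*+n}(B,\Sigma;\F)$. Likewise $CH_*^{<0+}\cong H^{S^1}_{*+n}(B,\Sigma;\Q)$ for the trivial action, compatibly with $D$.

\item[(F2)] (See \cite{Vit,Rit}.) Since $B$ embeds exactly in a ball, $SH^{<\infty}(\F)=0$.

\item[(F3)] (Smith inequality \cite{Sei,ShZ}, see \cite[Theorem~2.5]{CGG}.) If $p$ is prime, $t>0$ and $pt\notin\sigma$, then $\dim SH^{<t}(\F_p)\leq\dim SH^{<pt}(\F_p)$.

\item[(F4)] (Morse--Bott computation, see \cite[Theorem~5.4 and Appendix~B]{KvK} and \cite[Section~2]{GG}.) If $\Sigma$ is Besse and $t\in\sigma$, then
\begin{align*}
SH_*^{(t-,t+)}(\F)&\cong\textstyle\bigoplus_C H_{*-\mu(C)-1}(C;\F),\\
CH_*^{(t-,t+)}&\cong\textstyle\bigoplus_C H^{S^1}_{*-\mu(C)-1}(C;\Q),
\end{align*}
where $C$ runs over the components of $\Sigma_t$. The operator $D$ corresponds to the cap product with the Euler class of $C$.
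\end{itemize}

In (F4) the window contains a single critical value, so the Morse--Bott complex reduces to the Morse complex of $\Sigma_t$ or of its Borel construction. The orientation local systems are trivial by the criterion in \cite{KvK}. Its hypotheses hold because $T\R^{2n}|_\Sigma$ is trivial and the Reeb flow preserves a compatible complex structure on $\ker\lambda$.

Set $b(\F)=\dim H_*(B;\F)=\dim H_*(B,\Sigma;\F)$. The map $H_*(B)\to H_*(B,\Sigma)$ factors through $H_*(\R^{2n})$, and hence vanishes. Therefore
\begin{equation}\label{e:betti}
\dim H_*(\Sigma;\F)=2b(\F).
\end{equation}

\subsection{A sufficient condition for the Besse property}

\begin{lem}\label{l:window}
Let $\tau>0$ and $\Sigma_\tau\neq\Sigma$. Then $D^{n-1}=0$ on $CH^I$ for every sufficiently small interval $I$ around $\tau$ with endpoints outside $\sigma$.
\end{lem}

\begin{proof}
We may assume that $\tau\in\sigma$. Take a profile $h$ of slope outside $\sigma$, with $h'(2)=\tau$ and $h''(2)>0$, and set $H=h(r)$. The set $\KK$ of 1-periodic orbits of $H$ with action $h^*(\tau)$ is homeomorphic to $\Sigma_\tau$. By Lemma~\ref{l:FR}, $e^{n-1}=0$ on some $\UU_\rho$. Let $P$ be the projection onto finitely many Fourier modes, enough to have $P(\KK)\subset\UU_\rho$. Then $U=\UU_\rho\cap\mathrm{im}(P)$ is a finite dimensional $S^1$-manifold on which $e^{n-1}=0$. Fix a relatively compact invariant open set $U'\subset U$ containing $P(\KK)$.

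Fix an autonomous almost complex structure on $\hat B$ of contact type at infinity. Consider the Floer trajectories $u$ of $H$ whose action stays in the closure of $h^*(I)$. If $I$ is small, then
\begin{equation}\label{e:confined}
Pu(s,\cdot)\in U',\qquad\forall s\in\R.
\end{equation}
Otherwise we could shrink $I$ to $\tau$ and find trajectories violating \eqref{e:confined} at $s=0$. By Floer compactness, a subsequence would converge in $C^\infty_{\mathrm{loc}}$ to a stationary solution in $\KK$, which is impossible. We fix such an $I$.

The group $CH^I$ is the direct limit, as $N\to\infty$, of the homologies of parametrized Floer complexes \cite{BO1}. The $N$-th complex is defined by a small generic invariant perturbation of the Floer data, depending on a parameter in $S^{2N+1}$. Its trajectories are $S^1$-orbits of pairs $(u,z)$, where $z:\R\to S^{2N+1}$ and $u$ solves the Floer equation with parameter $z(s)$. Fix $N$. By compactness again, if the perturbation is small, then \eqref{e:confined} holds for all trajectories with both ends in the window $h^*(I)$. On these trajectories we thus have an evaluation map with relatively compact image,
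\[
\mathrm{ev}(u,z)=[Pu(0,\cdot),z(0)]\in U_N:=U\times_{S^1}S^{2N+1}.
\]

We now apply the usual construction of the cap product \cite{Flo} to this map. Let $Z$ be a locally finite smooth chain of codimension $k$ in the oriented manifold $U_N$, in general position. Counting the trajectories of index difference $k$ with $\mathrm{ev}\in Z$ defines an endomorphism $m_Z$ of the complex. The ends of the one-dimensional moduli spaces give $\partial m_Z\pm m_Z\partial=\pm m_{\partial Z}$.

Up to sign, $D^{n-1}$ is induced by $m_Z$, where $Z\subset U_N$ is the preimage of a generic linear subspace of $\mathbb{CP}^N$ of complex codimension $n-1$. This cycle is Poincar\'e dual to $\pm e^{n-1}=0$, so it bounds a locally finite rational chain. Hence $m_Z$ is null-homotopic. This holds for every $N$, and the lemma follows.
\end{proof}

\subsection{The fibered Dehn twist}
Let $\varphi$ be a symplectomorphism of $\R^{2n}$ equal to $-\id$ outside a compact set. We denote by $HF(\varphi)$ its fixed point Floer homology over $\F$; see \cite{Sei,Ulj}, and \cite{ShZ} for the signs. It is invariant under compactly supported Hamiltonian isotopies. Its complex is filtered by the values, at the fixed points, of a primitive of $\varphi^*\Lambda-\Lambda$. For the time-one map of a Hamiltonian, it is the Hamiltonian Floer complex.

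\begin{lem}\label{l:twist}
If $\Sigma$ is Besse with common period $\tau$, then $\dim SH^{<\tau-}(\F)\leq b(\F)$.
\end{lem}

\begin{proof}
Choose $\epsilon\in(0,\tau)$ with $[\tau-\epsilon,\tau)\cap\sigma=\varnothing$. Take a profile $h$ of slope $\tau$ such that $h'=\tau-\epsilon$ near $2$ and $h'<\tau$ on $[0,3)$. The time-one map of $h(r)$ is the identity on $\{r\geq3\}$. It therefore extends to a symplectomorphism $\chi$ of $\R^{2n}$ supported in $B_3$.

By \eqref{e:ball}, the ball $W=\{\pi|z|^2\leq4a\}$ contains $B_3$ in its interior. Let $g$ be a smooth function with $g=0$ on $[0,4a]$, with $0<g'\leq\frac12$ on $(4a,\infty)$, and with $g'=\frac12$ near infinity. Let $\theta$ be the time-one map of $-g(\pi|z|^2)$, and set $\varphi=\chi\circ\theta$. This map equals $-\id$ outside a compact set.

\emph{Step 1: $\dim HF(\varphi)=1$.} Deform $g(s)$ linearly to $s/2$, so that $\theta$ becomes $-\id$. Then conjugate $\chi$ by a path of translations, until it becomes a map $\chi'$ supported in a ball $W'$ disjoint from $-W'$. These deformations are compactly supported symplectic isotopies of $\R^{2n}$, and so they are Hamiltonian. Suppose that $\chi'(-z)=z$. If $-z\in W'$, then also $z\in W'$, which is impossible. Hence $z=\chi'(-z)=-z$. So the origin is the only fixed point of $\chi'\circ(-\id)$, and it is non-degenerate.

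\emph{Step 2: the action filtration.} The map $\varphi$ is the identity on $Z=W\setminus\mathrm{int}(B_3)$, and its other fixed points lie in the interior of $B_2$. We normalize the primitive of $\varphi^*\Lambda-\Lambda$ to be $rh'(r)-h(r)$ on $B_3$. It equals $h^*(\tau)$ on the connected set $Z$, and is at most $h^*(\tau-\epsilon)$ on $B_2$. Perturb $\varphi$ slightly, near $Z$ and inside $B_2$, to make it non-degenerate. The fixed points in $B_2$ then generate a subcomplex, and the quotient complex computes the local Floer homology of $Z$.

Outside $B_2$, the unperturbed map $\varphi$ is the time-one map of
\[
G=\begin{cases}
h(r)-\tau r+h^*(\tau)&\text{on }B_3\setminus B_2,\\
0&\text{on }Z,\\
-g(\pi|z|^2)&\text{outside }W.
\end{cases}
\]

\emph{Step 3: the subcomplex.} Choose the almost complex structures to be of contact type near $\partial B_2$. The flow of $G$, or of its perturbation, turns the part of a Floer trajectory lying outside $B_2$ into a solution of the corresponding Hamiltonian Floer equation. Near $\partial B_2$, the function $G$ is affine in $r$. The integrated maximum principle \cite[Lemma~7.2]{AS}, \cite[Lemma~2.2]{CO} then shows that trajectories with both ends in $B_2$ stay in $B_2$. There, $\varphi$ is generated by $h(r)$, which has slope $\tau-\epsilon$ at the boundary. So the homology of the subcomplex is $SH^{<\tau-}(\F)$.

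\emph{Step 4: the quotient.} The function $G$ vanishes to infinite order along $Z$, and so it is $C^2$-small near $Z$. The local Floer homology of $Z$ is therefore its local Morse homology; see \cite{Flo,SZ}, and \cite{McL,FP} for fixed sets of codimension zero. Near $Z$, the function $G$ has no other critical points. It is positive on the inner side of $Z$ and negative on the outer side. Up to a shift of degrees, the local homology is thus
\[
H_*(Z,\partial B_3;\F)\cong H_*(W,B_3;\F)\cong\tilde H_{*-1}(B;\F),
\]
which has dimension $b(\F)-1$.

The exact triangle of the subcomplex gives $\dim SH^{<\tau-}(\F)\leq1+(b(\F)-1)$.
\end{proof}

\begin{lem}\label{l:bound}
If $\Sigma$ is Besse, then $\dim SH^{<t}(\F)\leq b(\F)$ for all positive $t\notin\sigma$ and all fields $\F$.
\end{lem}

\begin{proof}
First let $\F=\F_p$. Let $\tau$ be a common period, and $I$ the component of $(0,\infty)\setminus\sigma$ containing $t$. For $k$ large, the open interval $p^kI$ contains a multiple $j\tau$. Moving $t$ within $I$, we can arrange that $p^kt=j\tau-$. Then none of $t,pt,\dots,p^kt$ lies in $\sigma$. By (F3) and Lemma~\ref{l:twist},
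\[
\dim SH^{<t}(\F_p)\leq\dim SH^{<j\tau-}(\F_p)\leq b(\F_p).
\]
For $\F=\Q$, choose $p$ with $b(\F_p)=b(\Q)$ and apply the universal coefficient theorem. Every other field is an extension of one of these.
\end{proof}

\subsection{Spectral characterization of the Besse condition}

\begin{proof}[Proof of Theorem~\ref{t:perfect}]
By (F4) and the exact triangle at $t\in\sigma$,
\[
\dim H_*(\Sigma_t;\F)\leq\dim SH^{<t-}(\F)+\dim SH^{<t+}(\F).
\]
Point (i) follows from Lemma~\ref{l:bound} and \eqref{e:betti}.

Now let $t\notin\sigma$. By (F4), $CH^{(0+,t)}$ is finite dimensional. Hence the map $CH^{<0+}\to CH^{<t}$ has finite dimensional kernel and cokernel, and $D$ has the same Fredholm index on both spaces. On the first one, $D$ is onto and its kernel has dimension $b(\Q)$. On $CH^{<t}$ we therefore have
\begin{align*}
\dim\ker D-\dim\mathrm{coker}\,D&=b(\Q),\\
\dim\ker D+\dim\mathrm{coker}\,D&=\dim SH^{<t}(\Q)\leq b(\Q),
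\end{align*}
where the second line uses the Gysin sequence and Lemma~\ref{l:bound}. So $D$ is onto on $CH^{<t}$.

The image of $CH^{<t}$ in $CH^{(0+,t)}$ is then a finite dimensional graded space on which an operator of degree $-2$ is onto. It must vanish. Consequently the connecting map
\begin{equation}\label{e:connecting}
CH^{(0+,t)}_*\to CH^{<0+}_{*-1}
\end{equation}
is injective. Since this map factors through $CH^+$, point (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Assume that $c(\alpha)=\tau$ and $\Sigma_\tau\neq\Sigma$. Take $I=(\tau',\tau'')$ as in Lemma~\ref{l:window}, and lift $\alpha$ to $\tilde\alpha\in CH^{(0+,\tau'')}$. The class $D^{n-1}\tilde\alpha$ vanishes in $CH^I$, so it comes from $CH^{(0+,\tau')}$. Thus $c(D^{n-1}\alpha)\leq\tau'<\tau$. This proves the ``if'' part.

Conversely, let $\Sigma$ be Besse with common period $\tau$. Theorem~\ref{t:perfect}(ii) gives short exact sequences
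\begin{equation}\label{e:short}
0\to CH^{(0+,t-)}\to CH^{(0+,t+)}\to CH^{(t-,t+)}\to0,\qquad t\in\sigma,
\end{equation}
whose first two terms are subspaces of $CH^+$. For $t=\tau$, the third term is $H_*(\Sigma/S^1;\Q)$ up to a shift. The Euler class is a non-zero multiple of the symplectic class $[\diff\lambda]$ of the orbifold $\Sigma/S^1$. Hence $D^{n-1}$ does not annihilate the fundamental class. Let $\alpha\in CH^{(0+,\tau+)}$ be a homogeneous lift of that class. Neither $\alpha$ nor $D^{n-1}\alpha$ lies in $CH^{(0+,\tau-)}$, so both have spectral invariant $\tau$.
\end{proof}

\subsection{Besse homology spheres}
We can now prove the part of Theorem~\ref{t:spheres} that does not involve the capacities.

\begin{lem}\label{l:spheres}
Conditions (i)--(iii) of Theorem~\ref{t:spheres} are equivalent, and hold if $n=2$. They imply that $\mu(\Sigma_{\tau_j})=n+2(d_1+\dots+d_{j-1})$.
\end{lem}

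\begin{proof}
Assume (i), so that $b(\Q)=1$, and let $t\in\sigma$. Each component of $\Sigma_t$ is a closed orientable manifold of positive dimension. By Theorem~\ref{t:perfect}(i), $\Sigma_t$ is therefore a connected rational homology sphere, say of dimension $2d-1$ and index $\mu$. By (F4), $SH^{(t-,t+)}(\Q)$ has two generators, of degrees $\mu+1$ and $\mu+2d$. Lemma~\ref{l:bound} forces both $SH^{<t\pm}(\Q)$ to be one-dimensional, with
\[
SH_*^{(t-,t+)}(\Q)\cong SH_*^{<t+}(\Q)\oplus SH_{*-1}^{<t-}(\Q).
\]
Suppose that $SH^{<t-}(\Q)$ lies in a degree $q\equiv n\pmod2$. By \eqref{e:parity} we must have $q=\mu$, and so $SH^{<t+}(\Q)$ lies in degree $q+2d$. Since $SH^{<0+}(\Q)$ lies in degree $n$, induction gives the index formula, and hence (ii).

Assume (ii). By (F4), $SH^{(0+,\infty)}(\F)$ vanishes in degrees $\leq n$. By (F2), $SH^{<0+}(\F)$ then vanishes in degrees $<n$. This means that $b(\F)=1$ for every field $\F$. Theorem~\ref{t:perfect}(i) now shows that each non-empty stratum is a homology sphere over every field, which is (iii). Clearly (iii) implies (i).

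Finally, let $n=2$ and let $\tau$ be a common period. For every $q$, the target of the injection \eqref{e:connecting} has finite dimension in degrees $\leq q$. By \eqref{e:short} and (F4), the indices $2k\Delta-n$ of the $k\tau$-periodic orbits must tend to $+\infty$. So $\Delta>0$.

The constant frame of $\R^4$ induces a trivialization of the complex line bundle $\ker\lambda$, in which the linearized flow makes $\Delta$ turns in time $\tau$. After averaging, the flow acts on the fibers as $e^{2\pi i\Delta t/\tau}$. The tangent bundle of the orbifold $\Sigma/S^1$ thus has first Chern class $\Delta[\diff\lambda]/\tau$, which is positive. Hence the underlying surface of $\Sigma/S^1$ is a sphere. Since $e\neq0$, the Gysin sequence gives (i).
\end{proof}

\section{The Ekeland--Hofer capacities}\label{s:EH}

\subsection{Variational setting}
We recall the definitions from \cite{EH}, with the conventions of \cite[Section~4]{GGM}. Write the elements of $E=H^{1/2}(S^1,\R^{2n})$ as $x=\sum_j e^{2\pi jJt}x_j$. The sign of $j$ gives a splitting $E=E^-\oplus E^0\oplus E^+$, and $S^+$ denotes the unit sphere of $E^+$. Let $\HH_m$ consist of the smooth Hamiltonians $H\geq0$ that vanish near $B$ and equal $(m+\frac12)\pi|z|^2$ outside a compact set. For $H\in\HH_m$, the functional
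\[
\Phi_H(x)=A(x)-\int_{S^1}H(x(t))\,\diff t,\qquad A(x)=\pi\sum_j j|x_j|^2,
\]
is smooth and satisfies the Palais--Smale condition.

Let $\Gamma$ be the group of equivariant homeomorphisms of $E$ of the form
\[
\psi(x)=e^{F^+(x)}x^++x^0+e^{F^-(x)}x^-+K(x).
\]
Here $F^\pm$ are continuous, invariant and bounded on bounded sets, and $K$ is continuous, equivariant and compact. All three vanish on $\{A<0\}$ and outside a bounded set. For invariant subsets $X\subset E$, set
\[
\eh(X)=\min_{\psi\in\Gamma}\fr(X\cap\psi(S^+)),\qquad
c_i(H)=\inf\Big\{\sup_X\Phi_H\ \Big|\ \eh(X)\geq i\Big\}.
\]
If $i\leq n(m-1)$, then $c_i(H)$ is a positive critical value of $\Phi_H$. The \textbf{Ekeland--Hofer capacities} satisfy
\[
c_i(\Sigma)=c_i(B)=\inf\big\{c_i(H)\ \big|\ H\in\HH_m,\ m\geq1\big\}\in\sigma.
\]
By its definition, $c_i(H)$ is non-increasing in $H$ and 1-Lipschitz for the uniform norm.

\subsection{Adapted Hamiltonians}
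We use Hamiltonians of the shape introduced by Viterbo \cite{Vit} for the transfer map. For each large $T\notin\sigma$, let $m$ be the largest integer with $(2m+1)a<T$. Fix $\eta\in(0,T)$ with $(T-\eta,T]\cap\sigma=\varnothing$, and fix $L\geq\max\{7,4T/\eta\}$. We call $H\in\HH_m$ \textbf{$T$-adapted} if:
\begin{itemize}
\item on $B_L$, we have $H=h(r)$ for a profile $h$ of slope $T$;
\item on $B_{L+1}\setminus B_L$, it is a concave non-decreasing function of $r$;
\item outside $B_{L+1}$, we have $H=g(\pi|z|^2)$, where $g$ is convex and is constant on $[0,a(L+1)]$.
\end{itemize}
These Hamiltonians form a convex set. Every profile of slope $T$ occurs, by \eqref{e:ball} and the inequality
\begin{equation}\label{e:height}
h(L)\geq T(L-3)>(m+\tfrac12)a(L+1).
\end{equation}

The 1-periodic orbits in $B_{L+1}\setminus B_L$ have action at most $(L+1)(T-\eta)-T(L-3)<0$. Those outside $B_{L+1}$ have action $sg'(s)-g(s)$ with $s=\pi|z|^2$. This expression is non-decreasing in $s$ and eventually zero, so it is non-positive. Thus all orbits of positive action are orbits of $h(r)$, and their actions lie in $h^*(\sigma\cap(0,T))$.

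\begin{lem}\label{l:adapted}
Fix $i\geq0$. For each large $T\notin\sigma$ there is $t_i(T)\in\sigma$ such that $c_i(H)=h^*(t_i(T))$ for all $T$-adapted $H$. Moreover, $t_i(T)\geq c_i(\Sigma)$, and $t_i(T)\to c_i(\Sigma)$ as $T\to\infty$.
\end{lem}

\begin{proof}
Along a segment of $T$-adapted Hamiltonians, $(h^*)^{-1}(c_i(H))$ varies continuously in the nowhere dense set $\sigma$. So it is a constant $t_i(T)$. Profiles with $h'(1+\delta)=T$ give $c_i(\Sigma)\leq(1+\delta)t_i(T)$ for every $\delta>0$.

Now let $G\in\HH_{m'}$ for some $m'$. There are $\delta\in(0,1)$ and $C>0$ such that $G=0$ on $B_{1+2\delta}$ and $G\leq C(1+\pi|z|^2)$ everywhere. Take a $T$-adapted $H$ with $h'(1+\delta)=T$. On $B_L\setminus B_{1+2\delta}$ we have $H\geq T\delta r/3$ and $G\leq C(1+a)r$. Outside $B_L$ we have $H\geq\max\{T,(m+\frac12)\pi|z|^2\}$, by \eqref{e:ball}, \eqref{e:height} and the convexity of $g$. Hence $H\geq G$ for all large $T$, and then $t_i(T)\leq c_i(H)\leq c_i(G)$. Taking the infimum over $G$ completes the proof.
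\end{proof}

\subsection{A sufficient condition for the Besse property}
The next lemma is a Lusternik--Schnirelmann theorem for min-max values that are close, but possibly distinct. We use the notation $\KK$, $\dist$ and $\UU_\rho$ of Section~\ref{s:prelim}.

\begin{lem}\label{l:LS}
Let $H\in\HH_m$, and let $\rho,\delta>0$ and $0<c_-<c_+<c_-+\delta\rho$. Assume that every $x\in W^{1,2}(S^1,\R^{2n})$ with $\Phi_H(x)\in[c_-,c_+]$ satisfies:
\begin{itemize}
\item[(a)] if $x$ is a critical point of $\Phi_H$, then $\dist(x)<\rho$;
\item[(b)] if $\rho\leq\dist(x)\leq2\rho$, then $\|\dot x-J\nabla H(x)\|_{L^2}>\delta$.
\end{itemize}
If $c_-<c_i(H)\leq c_{i+k}(H)<c_+$, then $\fr(\UU_{2\rho})\geq k$.
\end{lem}

\begin{proof}
Write $\Phi=\Phi_H$. For $N\geq1$, set $w_j=\max\{1,|j|/N\}$ and $\|x\|_N^2=\sum_j w_j|x_j|^2$. This invariant norm is equivalent to the norm of $E$, and dominates the $L^2$ norm. The corresponding gradient $\nabla_N\Phi(x)$ has Fourier coefficients $y_j/w_j$, where $y_j=2\pi jx_j-(\nabla H(x))_j$ are those of $-J\dot x-\nabla H(x)$. In particular,
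\begin{equation}\label{e:gradient}
\nabla_N\Phi(x)=2\pi N(x^+-x^-)+K_N(x),
\end{equation}
with $K_N$ compact and globally Lipschitz.

We claim that, for some $N$,
\begin{equation}\label{e:crossing}
\|\nabla_N\Phi\|_N>\delta\quad\text{on }\{c_-\leq\Phi\leq c_+\}\cap\{\rho\leq\dist\leq2\rho\}.
\end{equation}
Otherwise, for every $N$ this set contains a point $x^N$ with $\sum_j|y^N_j|^2/w_j\leq\delta^2$. The loops $x^N$, and hence $\nabla H(x^N)$, are bounded in $L^2$. It follows that the sums
\[
\sum_j\frac{j^2}{w_j}|x_j^N|^2=\sum_j|j|\min\{|j|,N\}|x^N_j|^2
\]
are bounded. Therefore a subsequence converges in $E$ to a point $x$ of the same set. By Fatou's lemma, $x\in W^{1,2}$ and $\|\dot x-J\nabla H(x)\|_{L^2}\leq\delta$. This contradicts (b).

Fix $N$ as in \eqref{e:crossing}. By (a) and the Palais--Smale condition, $\|\nabla_N\Phi\|_N\geq\delta'>0$ on $\{c_-\leq\Phi\leq c_+\}\cap\{\dist\geq\rho\}$. Fix a time $t_0>(c_+-c_-)/\delta'^2$. Since $c_-<c_i(H)$, there is $\psi\in\Gamma$ such that the bounded set $S=\psi(S^+)$ satisfies $\fr(S\cap\{\Phi<c_-\})\leq i-1$.

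The trajectories of $+\nabla_N\Phi$ starting on $S$ remain in some ball up to time $t_0$. Multiply this vector field by an invariant cutoff function that equals $1$ on the part of the ball where $\Phi\geq c_-$, and vanishes on $\{\Phi\leq0\}$ and outside a larger ball. Let $\zeta$ be the resulting time-$t_0$ map. By \eqref{e:gradient}, the variation of constants formula and the inequality $\Phi\leq A$, we have $\zeta\in\Gamma$. Since $c_{i+k}(H)<c_+$, the set
\[
S'=\{x\in S\ |\ \Phi(\zeta(x))<c_+\}
\]
has $\fr(S')\geq i+k$.

Let $x\in S'$ with $\Phi(x)\geq c_-$. Up to time $t_0$, its trajectory follows $\nabla_N\Phi$ inside $\{c_-\leq\Phi<c_+\}$. By the choice of $t_0$, it must visit $\UU_\rho$. If we had $\dist(x)\geq2\rho$, the trajectory would cross $\{\rho\leq\dist\leq2\rho\}$ along an arc of $\|\cdot\|_N$-length at least $\rho$. By \eqref{e:crossing}, $\Phi$ would increase by at least $\delta\rho>c_+-c_-$, which is impossible.

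So $S'$ is covered by its open subsets $S'\cap\{\Phi<c_-\}$ and $S'\cap\UU_{2\rho}$. Subadditivity gives $i+k\leq(i-1)+\fr(\UU_{2\rho})+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:EH}]
For all large $T\notin\sigma$, choose $T$-adapted Hamiltonians $H_T$ whose profiles $h$ agree on $[0,\frac52]$, with $h'(2)=\tau$ and $h''>0$ on $[\frac32,\frac52]$. On the compact collar $C=\{\frac32\leq r\leq\frac52\}$, they all equal the same function $H$. Near $\tau$, the function $h^*$ does not depend on $T$. Set $c=h^*(\tau)$. By Lemma~\ref{l:adapted},
\begin{equation}\label{e:limit}
\lim_{T\to\infty}c_i(H_T)=\lim_{T\to\infty}c_{i+k}(H_T)=c.
\end{equation}
Let $\KK\cong\Sigma_\tau$ be the set of 1-periodic orbits of $H$ on $\partial B_2$. Let $\rho>0$ be so small that Lemma~\ref{l:FR} applies to $\UU_{2\rho}$, and that the closed $2\rho$-neighborhood of $\partial B_2$ lies in $\{\frac74<r<\frac94\}$.

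We claim that there is $\delta>0$, independent of $T$, for which conditions (a) and (b) of Lemma~\ref{l:LS} hold whenever $|\Phi_{H_T}(x)-c|\leq\delta$. The critical points with action near $c$ are orbits of $H$ in $C$, and they approach $\KK$ as their action tends to $c$. This gives (a).

If (b) failed for every $\delta$, there would be slopes $T_\nu$ and loops $x_\nu$ with
\[
\rho\leq\dist(x_\nu)\leq2\rho,\qquad\Phi_{H_{T_\nu}}(x_\nu)\to c,\qquad\|\dot x_\nu-J\nabla H_{T_\nu}(x_\nu)\|_{L^2}\to0.
\]
The first condition shows that $x_\nu$ meets $\{\frac74<r<\frac94\}$. On $C$ we have $\diff r(J\nabla H)=0$. As long as $x_\nu$ stays in $C$, the derivative of $r\circ x_\nu$ is thus bounded by a fixed multiple of $|\dot x_\nu-J\nabla H(x_\nu)|$. Hence $x_\nu$ lies entirely in $C$ for large $\nu$. These loops are then bounded in $W^{1,2}$. A subsequence converges uniformly, and by the third condition also in $W^{1,2}$, to a 1-periodic orbit of $H$ with action $c$. This orbit belongs to $\KK$, contradicting $\dist(x_\nu)\geq\rho$.

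Now fix $0<c_-<c<c_+$ with $c_+-c_-<\min\{\delta,\delta\rho\}$. By \eqref{e:limit}, Lemma~\ref{l:LS} applies to $H_T$ for large $T$, and gives $\fr(\UU_{2\rho})\geq k$. Both assertions follow from Lemma~\ref{l:FR}.
\end{proof}

\subsection{Morse indices of the action functional}
It remains to bound the capacities from above. The following lemma does not require $\Sigma$ to be Besse.

\begin{lem}\label{l:index}
For every $i\geq0$ there is a closed Reeb orbit $\gamma$ with period at least $c_i(\Sigma)$ and $\mu(\gamma)\leq n+2i+1$.
\end{lem}

\begin{proof}
Fix a $T$-adapted $H\in\HH_m$ with $i\leq n(m-1)$, and write $\Phi=\Phi_H$. The quadratic form $Q(x)=A(x)-(m+\frac12)\pi\|x\|^2_{L^2}$ is non-degenerate. Both $\Phi-Q$ and its gradient are bounded on $E$. For $M\geq N\geq m$, let $V=V_{M,N}$ be the span of the modes $-M\leq j\leq N$. Set $V'=V\cap(E^-\oplus E^0)$ and $\nu=\dim V'$.

\emph{Step 1: finite dimensional approximation.} Take $0<c<c'<c_i(H)$, where $c$ is a regular value of all the functions $\Phi|_V$. By Sard's theorem, such values are dense. There is $\psi\in\Gamma$ such that $X=\psi(\{\Phi<c'\})\cap S^+$ has $\fr(X)<i$. The open set
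\[
O=\big\{x\in E\ \big|\ \psi(x)^+\neq0,\ \psi(x)^+/\|\psi(x)^+\|\in X\big\}
\]
maps equivariantly to $X$, so $e^i=0$ on $O$.

Let $U=V\cap\{\Phi<c\}$, and let $f:U\to V'$ be $\psi$ followed by the orthogonal projection. Write $Z=f^{-1}(0)$ as the union of
\[
Z_-=\{x\in Z\ |\ \|\psi(x)^+\|\leq1\},\qquad Z_+=\{x\in Z\ |\ \|\psi(x)^+\|\geq1\}.
\]
Since $\psi$ is the identity outside a bounded set, $Z_-$ is bounded uniformly in $M$.

For fixed $N$ and large $M$, we claim that $Z_-\cap Z_+\subset O$. Consider a sequence of points $x\in Z_-\cap Z_+$ with $M\to\infty$. Their components $x^+$ and $x^0$ are bounded in a fixed finite dimensional space. The equation $f(x)=0$ expresses $e^{F^-(x)}x^-$ as a projection of $-K(x)$. So a subsequence converges in $E$. Its limit $x$ satisfies $\psi(x)\in S^+$ and $\Phi(x)\leq c$, and thus lies in $O$. This proves the claim.

\emph{Step 2: $H^{\nu+2i+1}_{S^1}(V,U)\neq0$.} For a closed invariant subset $Y\subset U$, we abbreviate $H^*_Y=H^*_{S^1}(U,U\setminus Y)$. Consider the Mayer--Vietoris sequence
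\[
H^*_{Z_-}\oplus H^*_{Z_+}\to H^*_Z\to H^{*+1}_{Z_-\cap Z_+}.
\]
By excision to $U\cap O$, the last group is annihilated by $e^i$. Let $\Theta\in H^\nu_{S^1}(V',V'\setminus\{0\})$ be the Thom class. Then $e^if^*\Theta=\kappa_-+\kappa_+$ for some classes $\kappa_\pm\in H^{\nu+2i}_{Z_\pm}$.

The space $E^0$ lies in $U$. It is fixed pointwise by $\psi$, being in the closure of $\{A<0\}$. So it misses $Z_+$ and meets $Z_-$ only at the origin. On the pair $(E^0,E^0\setminus\{0\})$, the class $\kappa_-$ therefore restricts to $e^i\Theta$. This is a non-zero multiple of $e^{i+nM}$ times the orientation class, and it does not vanish because the action on $E^0$ is trivial.

For large $C$, the set $\Omega=V\cap\{Q<-C\}$ lies in $U\setminus Z_-$. It meets $E^0$ in the complement of a ball. Hence $\kappa_-\neq0$ in $H_{S^1}^{\nu+2i}(U,\Omega)$. On the other hand, $Q|_V$ has Morse index $\nu+2nm>\nu+2i$, so $H^{\nu+2i}_{S^1}(V,\Omega)=0$. The exact sequence of the triple $(V,U,\Omega)$ completes this step.

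\emph{Step 3: passing to the limit.} By the Gysin sequence, $H^q(V,U)\neq0$ for some $q\leq\nu+2i+1$. Approximating $\Phi|_V$ by Morse functions, we find a critical point of $\Phi|_V$ with value at least $c$ and Morse index at most $\nu+2i+1$.

Carry out this construction along a sequence with $N\to\infty$ and $c\to c_i(H)$, and call the resulting points $x^N$. They are bounded, because $\nabla(\Phi-Q)$ is bounded. Since $\nabla(\Phi-A)$ is compact, a subsequence converges to a critical point $x$ of $\Phi$ with $\Phi(x)\geq c_i(H)$.

We use the description of the Conley--Zehnder index as a relative Morse index \cite[Chapters~2 and~3]{Abb}. For small $\epsilon>0$ and all large $M,N$, the restriction of $\diff^2\Phi(x)+\epsilon\|\cdot\|^2$ to $V$ has Morse index $\nu+\cz(x)-n$. Along our subsequence, this form eventually dominates $\diff^2\Phi(x^N)$. Therefore $\cz(x)\leq n+2i+1$.

Since $x$ has positive action, it corresponds to a closed Reeb orbit $\gamma$ of some period $t$, with $h^*(t)\geq c_i(H)$. Lemma~\ref{l:adapted} gives $t\geq c_i(\Sigma)$. Along $x$ we have
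\[
\nabla^2H=t\nabla^2r+h''(r)\,\diff r\otimes\diff r\geq t\nabla^2r.
\]
The index is monotone in the Hessian, so $\mu(\gamma)\leq\cz(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:spheres}]
By Lemma~\ref{l:spheres}, only the capacities remain to be computed. Denote the sequence \eqref{e:sequence} by $s_0,s_1,\dotsc$.

All capacities lie in $\sigma$. Since $\Sigma_{\tau_j}$ has dimension $2d_j-1$, Theorem~\ref{t:EH} shows that at most $d_j$ of them equal $\tau_j$. Hence $c_i(\Sigma)\geq s_i$.

By Lemmas~\ref{l:index} and~\ref{l:spheres}, there is $j$ such that $\tau_j\geq c_i(\Sigma)$ and
\[
n+2(d_1+\dots+d_{j-1})\leq n+2i+1.
\]
So at most $i$ terms of \eqref{e:sequence} are smaller than $\tau_j$. We conclude that $c_i(\Sigma)\leq\tau_j\leq s_i$.
\end{proof}

\end{document}
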